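\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian Matching in Closed Form]{Gaussian Matching in Closed Form:\\
A Short Proof by Market Clearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Bojilov and
Galichon (2016) on the optimal matching of two normal populations with
quadratic surplus and logit heterogeneity. We solve for the shadow price on
one side of the market. In standardized units, market clearing is a scalar
quadratic equation applied to one symmetric matrix, and its root is a sum of
two positive definite terms. The inequality $t\ln t\geq t-1$ then gives
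optimality and uniqueness. The proof uses no duality theorem, block inversion,
determinant or trace inequality, and it applies to an affinity matrix of any
shape and rank. We also determine the only generalized inverse with which the
original formulas hold.
\end{abstract}

\maketitle

{\footnotesize \textbf{JEL codes}: C78, C61, D61.}

\section{Introduction}

When workers and firms differ along several dimensions, the pattern of
sorting between them depends on the complementarities in production and on the
scarcity of each type. The logit model of Choo and Siow \cite{CS}, extended to
continuous types by Dupuy and Galichon \cite{DG}, accounts for both forces,
but its equilibrium must usually be computed numerically. Bojilov and Galichon
\cite[Theorem 1]{BG} found an exception. With a quadratic surplus and normal
populations, the optimal matching is jointly normal and its parameters are
explicit. In the language of optimal transport, their theorem solves the
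entropic transport problem between two Gaussian measures.

This paper proves that theorem from two tools: the square root of a positive
definite matrix, and the inequality $t\ln t\geq t-1$. We take as the unknown
the shadow price of firms. Any positive definite quadratic price generates a
normal matching with the right distribution of workers and the right
complementarities. It remains to choose the price so that the distribution of
firms is right too, and this takes one line of algebra. The joint covariance
matrix never has to be tested for positivity, inverted, or optimized.

The same argument covers every affinity matrix $A$. It also settles a point
about the original statement, which involves a generalized inverse of $A$.
When $A$ is not square, the formulas of \cite{BG} can fail for the
Moore--Penrose inverse. We prove them for a weighted inverse and show that no
other choice is possible.

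\textbf{Literature Review.} Bojilov and Galichon write their candidate as a
regression of firm characteristics on worker characteristics, a device that we
keep. They find it from a nonsymmetric quadratic matrix equation and
substitute it into the equilibrium conditions. For optimality and uniqueness
they rely on \cite[Theorem 1]{DG}.

Other proofs fall into two groups. The first solves for the dual potentials.
Chen, Georgiou and Pavon \cite{CGP} do so through Riccati equations in a
dynamic setting, Mallasto, Gerolin and Minh \cite{MGM} through the
Schr\"odinger system, and Janati, Muzellec, Peyr\'e and Cuturi \cite{JMPC}
through the limit of Sinkhorn's algorithm. Akyildiz, Del Moral and Miguez
\cite{ADM} describe the solution as a linear Gaussian transition determined by
a Riccati fixed point. The shortest self-contained proof that we know, and the
closest to ours, belongs to this group. It is due to del Barrio and Loubes
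\cite[Proposition 2.1 and Theorem 2.2]{dBL}. We share their final entropy
argument, which goes back to Csisz\'ar \cite{C}, and we compare the two proofs
step by step in Section~\ref{sec:computation}.

The second group reduces the problem to Gaussian couplings and then optimizes
a trace plus a log-determinant. Le et al.\ \cite[Appendix F]{Le}, Peyr\'e
\cite[Section 9.6]{P} and Yun \cite{Y} carry out the optimization by spectral
methods. Freulon, Georgakis and Panaretos \cite{FGP} and Georgakis and
Panaretos \cite{GP} use differentiation and strict convexity. We need neither
the reduction nor the optimization.

Our contribution is the shorter route, and its ingredients are known. For
$A=I$, the matrix $S$ in (\ref{RS}) below appears in the gradient formula of
\cite{JMPC}. The same matrix function appears in \cite{Y} and, with a general
bilinear interaction, in \cite[Theorem 2.4]{GP}. Gushchin et al.\ \cite{G}
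generate optimal couplings from a single potential in order to build numerical
benchmarks. The equation $GKG=\Delta^{2}$ in our last step is familiar from
the problem without heterogeneity \cite{DL,OP}.

\textbf{Organization of the paper.} Section~\ref{sec:model} recalls the model.
Section~\ref{sec:formulas} states and proves the theorem, then turns to the
generalized inverse and to identification. Section~\ref{sec:conclusion} offers
closing remarks. The Appendix, which the proof does not use, shows that the
equilibrium conditions have no other solution.

\textbf{Notation.} We write $M^{\ast}$ for the transpose of a matrix or vector
$M$, and $A^{+\ast}$ for the transpose of $A^{+}$. Positive definite matrices
are symmetric, and $M^{1/2}$ is the unique positive definite square root of
such a matrix. A distribution and its density are denoted by the same letter,
and $0\ln 0=0$.

\section{Model}\label{sec:model}

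The model is that of \cite{BG}. There is a unit mass of workers and a unit
mass of firms, each firm hires one worker, and everyone is matched.

\subsection{Environment}

A worker has characteristics $x\in\mathbb{R}^{m}$ and a firm has
characteristics $y\in\mathbb{R}^{n}$.

\medskip
\textbf{Assumption 1: Surplus.} At wage $\tau(x,y)$, the worker receives
$x^{\ast}By+\tau(x,y)+\chi(y)$ and the firm receives
$x^{\ast}\Gamma y-\tau(x,y)+\xi(x)$, where $\chi$ and $\xi$ are individual
shocks. The $m\times n$ matrix $A=B+\Gamma$ is the \emph{affinity matrix}.

\medskip
\textbf{Assumption 2: Unobservable Heterogeneity.} The shocks are continuous
logit. Each worker draws a Poisson process $(y_{k},\chi_{k})$ with intensity
$e^{-\chi}\,dy\,d\chi$ and chooses among the $y_{k}$, with
$\chi(y_{k})=\sigma_{1}\chi_{k}$. Firms do likewise with scale $\sigma_{2}$.
We put $\sigma=\sigma_{1}+\sigma_{2}$.

\medskip
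\textbf{Assumption 3: Observable Heterogeneity.} The two populations are
$P=N(0,\Sigma_{X})$ and $Q=N(0,\Sigma_{Y})$. As in \cite{BG}, both have
densities, so $\Sigma_{X}$ and $\Sigma_{Y}$ are positive definite.

\medskip
\textbf{Assumption 4: Information.} Characteristics are public. Shocks are
seen by the agents and hidden from the econometrician.

\subsection{Equilibrium Conditions}

A matching is an element of $\mathcal{M}(P,Q)$, the set of distributions of
pairs $(X,Y)$ with $X\sim P$ and $Y\sim Q$. Under logit choice, an equilibrium
matching is one whose density has the form
\begin{equation}
\sigma\ln\pi(x,y)=x^{\ast}Ay-a(x)-b(y),\qquad \pi\in\mathcal{M}(P,Q),
\label{Eq}
\end{equation}
where $a$ and $b$ are the shadow prices of workers and firms. For smooth
positive densities, the equation in (\ref{Eq}) is the integrated form of the
condition
$\sigma\,\partial^{2}\ln\pi_{Y|X}(y|x)/\partial x_{i}\partial y_{j}=A_{ij}$
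used in \cite{BG}. An optimal matching is a solution of the welfare problem
\begin{equation}
\sup_{\pi\in\mathcal{M}(P,Q)}
\Big(\mathbb{E}_{\pi}[X^{\ast}AY]-\sigma\mathcal{E}(\pi)\Big),
\label{W}
\end{equation}
where $\mathcal{E}(\pi)=\int\pi\ln\pi$ if $\pi$ has a density and
$\mathcal{E}(\pi)=+\infty$ otherwise.

The theorem of \cite{BG} describes the solution of (\ref{W}) that satisfies
(\ref{Eq}). We do not assume that either problem has a solution, or that the
two are related.

\section{Closed-Form Formulas}\label{sec:formulas}

\subsection{Equilibrium Computation Problem}\label{sec:computation}

We first explain where the solution comes from. By (\ref{Eq}), the employer of
worker $x$ has a density proportional to $\exp((x^{\ast}Ay-b(y))/\sigma)$. For
a quadratic price $b(y)=\frac12y^{\ast}Ry$, this says that
\[
RY=A^{\ast}X+\eta,\qquad \eta\sim N(0,\sigma R)\text{ independent of }X.
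\]
If $\Sigma_{Y}=I$, the market therefore clears when
$R^{2}=A^{\ast}\Sigma_{X}A+\sigma R$, and the usual quadratic formula gives
$R$. Restoring the units of $Y$ leads us to put $K=A^{\ast}\Sigma_{X}A$,
$L=\Sigma_{Y}^{1/2}$, and
\begin{equation}
R=\frac{\sigma}{2}I+\Big(\frac{\sigma^{2}}{4}I+LKL\Big)^{1/2},
\qquad S=LR^{-1}L.
\label{RS}
\end{equation}
For $\sigma>0$ and any $A$, the matrix $R$ is a sum of two positive definite
matrices. Hence $R$ and $S$ are positive definite.

\begin{theorem}\label{thm:main}
Let $\sigma>0$ and let Assumptions 1 to 4 hold. Problem (\ref{W}) has exactly
one solution $\pi_{XY}$, and this solution satisfies (\ref{Eq}). For
$(X,Y)\sim\pi_{XY}$:

(i) One has $Y=TX+\epsilon$, where $\epsilon\sim N(0,\Sigma_{Y|X})$ is
independent of $X$ and
\[
T=SA^{\ast},\qquad \Sigma_{Y|X}=\sigma S.
\]

(ii) The distribution $\pi_{XY}$ is $N(0,\Sigma)$, where
\[
\Sigma=\begin{pmatrix}\Sigma_{X}&\Sigma_{XY}\\
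\Sigma_{XY}^{\ast}&\Sigma_{Y}\end{pmatrix},
\qquad \Sigma_{XY}=\Sigma_{X}AS.
\]

(iii) Suppose that $A$ has rank $n$. Let $A^{+}=K^{-1}A^{\ast}\Sigma_{X}$, a
generalized inverse of $A$ that equals $A^{-1}$ when $m=n$, and let
\[
\Delta=\Big(\frac{\sigma^{2}}{4}A^{+}\Sigma_{X}^{-1}A^{+\ast}
+\Sigma_{Y}\Big)^{1/2}.
\]
Then
\begin{align}
T&=\Delta(\Delta A^{\ast}\Sigma_{X}A\Delta)^{-1/2}\Delta A^{\ast}
-\frac{\sigma}{2}A^{+}\Sigma_{X}^{-1},\label{T}\\
\Sigma_{Y|X}&=\sigma\Delta(\Delta A^{\ast}\Sigma_{X}A\Delta)^{-1/2}\Delta
-\frac{\sigma^{2}}{2}A^{+}\Sigma_{X}^{-1}A^{+\ast},\label{V}\\
\Sigma_{XY}&=\Sigma_{X}A\Delta(\Delta A^{\ast}\Sigma_{X}A\Delta)^{-1/2}\Delta
-\frac{\sigma}{2}A^{+\ast}.\label{C}
\end{align}
\end{theorem}

Formulas (\ref{T})--(\ref{C}) are those of \cite[Theorem 1]{BG}. The rank
condition is implicit there, since they invert
$\Delta A^{\ast}\Sigma_{X}A\Delta$.

\begin{proof}
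\textbf{Market clearing.} Squaring $R-\frac{\sigma}{2}I$ gives
$R^{2}=LKL+\sigma R$. Multiply by $LR^{-1}$ on the left and by $R^{-1}L$ on
the right:
\begin{equation}
\Sigma_{Y}=SKS+\sigma S.\label{clear}
\end{equation}
Take $X\sim P$ and $\epsilon\sim N(0,\sigma S)$ independent, set
$Y=SA^{\ast}X+\epsilon$, and call $p$ the distribution of $(X,Y)$. It is
centered and normal, $\mathbb{E}[XY^{\ast}]=\Sigma_{X}AS$, and $Y$ has
variance $\Sigma_{Y}$ by (\ref{clear}). So $p$ belongs to $\mathcal{M}(P,Q)$
and has the form described in (i) and (ii).

\medskip
\textbf{Optimality and uniqueness.} By construction,
\begin{align*}
\sigma\ln p(x,y)
&=\text{constant}-\frac{\sigma}{2}x^{\ast}\Sigma_{X}^{-1}x
-\frac12(y-SA^{\ast}x)^{\ast}S^{-1}(y-SA^{\ast}x)\\
&=x^{\ast}Ay-a(x)-b(y)
\end{align*}
for quadratic polynomials $a$ and $b$. Thus $p$ satisfies (\ref{Eq}).
Quadratic polynomials are integrable under every matching, so any
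$\pi\in\mathcal{M}(P,Q)$ with a density has welfare
\[
\mathbb{E}_{\pi}[X^{\ast}AY]-\sigma\mathcal{E}(\pi)
=\mathbb{E}_{P}[a(X)]+\mathbb{E}_{Q}[b(Y)]-\sigma\int\pi\ln\frac{\pi}{p}.
\]
Pointwise, $\pi\ln(\pi/p)\geq\pi-p$, with equality only where $\pi=p$. As
$\int(\pi-p)=0$, the last integral in the display is well defined in
$[0,+\infty]$ and vanishes exactly when $\pi=p$ almost everywhere. Matchings
without a density have welfare $-\infty$. Hence $p$ is the unique solution of
(\ref{W}).

\medskip
\textbf{The formulas in (iii).} Here $K$ is positive definite, and the
definition of $A^{+}$ gives
\begin{equation}
A^{+}\Sigma_{X}^{-1}=K^{-1}A^{\ast},\qquad
A^{+}\Sigma_{X}^{-1}A^{+\ast}=K^{-1},\qquad
A^{+\ast}=\Sigma_{X}AK^{-1}.\label{plus}
\end{equation}
Put $G=S+\frac{\sigma}{2}K^{-1}$. By (\ref{clear}),
$GKG=\Sigma_{Y}+\frac{\sigma^{2}}{4}K^{-1}=\Delta^{2}$. The positive definite
matrix $\Delta G^{-1}\Delta$ therefore has square $\Delta K\Delta$, so it
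equals $(\Delta K\Delta)^{1/2}$. Solving for $G$ yields
\[
S=\Delta(\Delta K\Delta)^{-1/2}\Delta-\frac{\sigma}{2}K^{-1}.
\]
By (\ref{plus}), the matrices $SA^{\ast}$, $\sigma S$ and $\Sigma_{X}AS$ are
then the right-hand sides of (\ref{T}), (\ref{V}) and (\ref{C}).
\end{proof}

To see what has been saved, consider the proof of del Barrio and Loubes
\cite{dBL}, which treats $A=I$. They write the solution of (\ref{clear}) as a
difference of two matrices and prove it positive definite by an eigenvalue
argument. They prove the $2n\times2n$ covariance matrix positive definite by
two Schur complement reductions. They then invert it block by block to obtain
the density, and conclude with the entropy inequality. Of these four steps,
only the last remains above. The first disappears because the price matrix $R$
is a sum. The second and third disappear because the choices of workers
already define a distribution with a known density. No reduction from a
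general $A$ to the identity is needed either. Our last paragraph has no
counterpart in \cite{dBL}: it only converts the answer into the notation of
\cite{BG}.

The limits in \cite[Lemma 1]{BG} can be read from (\ref{RS}). All eigenvalues
of $R$ are at least $\sigma$, so $\Sigma_{XY}\rightarrow0$ as
$\sigma\rightarrow\infty$. If $A$ has rank $n$, then
$\Sigma_{XY}\rightarrow\Sigma_{X}AL(LKL)^{-1/2}L$ as $\sigma\rightarrow0$.

\subsection{Choice of the Generalized Inverse}

In \cite{BG}, $A^{+}$ is described only as the generalized inverse of $A$. The
next lemma shows that the choice made in Theorem~\ref{thm:main} is forced.
Part (iii) thus covers every case in which the original formulas are defined
and true.

\begin{lemma}
Under the assumptions of Theorem~\ref{thm:main}, let $A^{+}$ be any matrix
with $AA^{+}A=A$, and define $\Delta$ from it as in (iii). If
$\Delta K\Delta$ is invertible and (\ref{T}) holds at the optimal matching,
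then $A$ has rank $n$ and $A^{+}=K^{-1}A^{\ast}\Sigma_{X}$.
\end{lemma}

\begin{proof}
Since $K$ is invertible, $A$ has rank $n$, and so $A^{+}A=I$. Comparing
(\ref{T}) with $T=SA^{\ast}$ shows that $A^{+}\Sigma_{X}^{-1}=CA^{\ast}$ for
some $n\times n$ matrix $C$. Multiplying on the right by $\Sigma_{X}A$ gives
$I=CK$.
\end{proof}

The choice matters when $m>n$. Take $\sigma=2$, $\Sigma_{Y}=1$, and
\[
A=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\Sigma_{X}=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
With the Moore--Penrose inverse $(1,0)$, formula (\ref{V}) returns the
negative variance $2\sqrt{3}-4$. With the weighted inverse $(1,1)$, it returns
the correct value $\sigma S=2\sqrt{2}-2$.

\subsection{Identification Problem}

Theorem~\ref{thm:main}(ii) and (\ref{clear}) give
$\Sigma_{X}^{-1}\Sigma_{XY}=AS$ and
$\Sigma_{Y}-\Sigma_{XY}^{\ast}\Sigma_{X}^{-1}\Sigma_{XY}=\sigma S$.
Eliminating $S$, we obtain
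\[
\frac{A}{\sigma}=\Sigma_{X}^{-1}\Sigma_{XY}
\big(\Sigma_{Y}-\Sigma_{XY}^{\ast}\Sigma_{X}^{-1}\Sigma_{XY}\big)^{-1}.
\]
This is the first formula of \cite[Theorem 2]{BG}, and it holds whatever the
rank of $A$.

\section{Conclusion}\label{sec:conclusion}

The closed form of Bojilov and Galichon comes from one market-clearing
equation, $R^{2}=LKL+\sigma R$, for the curvature of the shadow price of
firms. Its positive root defines the matching, and the welfare lost by any
other matching is $\sigma$ times its relative entropy with respect to this
one. Since the construction never inverts $A$, it also applies when firms have
more characteristics than workers, or when sorting takes place on only a few
indices.

\appendix

\section*{Appendix: Uniqueness of Equilibrium}

Theorem~\ref{thm:main} shows that the optimal matching is an equilibrium. That
there is no other equilibrium is known in general \cite[Theorem 1]{DG}. For
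completeness we record a direct monotonicity argument, which asks for no
integrability of the prices.

\begin{fact}
At most one matching satisfies (\ref{Eq}) with real-valued measurable $a$ and
$b$.
\end{fact}

\begin{proof}
If $p$ and $\pi$ are two such matchings, then
$\pi(x,y)=p(x,y)e^{u(x)-v(y)}$ for some measurable $u$ and $v$. Their
marginals agree and $\arctan$ is bounded, so
\[
\iint\big(\arctan u(x)-\arctan v(y)\big)\big(\pi(x,y)-p(x,y)\big)\,dx\,dy=0.
\]
Both factors have the sign of $u(x)-v(y)$. Hence $u(x)=v(y)$ for almost every
$(x,y)$, and $\pi=p$.
\end{proof}

\end{document}
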